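\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{xspace}
\usepackage[authoryear,square]{natbib}
\usepackage{hyperref}

\newcommand{\PLS}{\textup{\textsf{PLS}}\xspace}
\newcommand{\EFX}{\textup{\textsc{Identical-EFX}}\xspace}
\newcommand{\EQ}{\textup{\textsc{Equitability}}\xspace}
\newcommand{\LC}{\textup{\textsc{Locked-Circuit}}\xspace}
\newcommand{\FLIP}{\textup{\textsc{Flip}}\xspace}
\newcommand{\CUT}{\textup{\textsc{Local-Max-Cut}}\xspace}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{EFX with Two Agents is Intractable\\ for the Sum of Two OXS Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

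\begin{document}
\maketitle

\begin{abstract}
We study how hard it is to divide indivisible goods between two agents so that the outcome is envy-free up to any good (EFX). The problem is known to be solvable in polynomial time for gross substitutes valuations, and to be \PLS-complete for submodular valuations given by Boolean circuits. We prove that it is already \PLS-complete for two identical agents whose valuation is the sum of two OXS (matching) valuations, each given by a weighted bipartite graph. The number of summands is optimal, since a single OXS valuation is gross substitutes. In contrast, we give a polynomial-time algorithm for the sum of two budget-additive valuations. We also prove \PLS-completeness for coverage valuations on graphs and for XOS valuations given by a list of clauses. The hardness results extend to any larger number of identical agents.
\end{abstract}

\section{Introduction}

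When two people have to share a collection of indivisible goods, it may be impossible to avoid envy altogether. A natural substitute is to ask that any envy disappear as soon as an arbitrary good is removed from the envied bundle. This notion is called \emph{envy-freeness up to any good}, or EFX \citep{GMT14,CKMPSW19}. \citet{PR20} proved that two agents with monotone valuations always have an EFX allocation. They also proved that finding one takes exponentially many value queries when the valuations are submodular.

The computational complexity of the problem was studied by \citet{GHH25}, along the hierarchy
\[
\textsl{additive}\subseteq\textsl{OXS}\subseteq\textsl{gross substitutes}\subseteq\textsl{submodular}\subseteq\textsl{XOS}\subseteq\textsl{subadditive}
\]
of \citet{LLN06}. They showed that a greedy algorithm succeeds for \emph{weakly well-layered} valuations, which include all gross substitutes and all budget-additive valuations. Their main theorem states that the problem is \PLS-complete for two identical agents with a submodular valuation.

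The hard valuations in that theorem are far from those that an agent would normally write down. There are $2k+1$ goods, the value of a bundle is essentially determined by its size, and an arbitrary Boolean circuit ranks the bundles of size $k$. Submodular valuations are more commonly specified as sums of simple pieces, and the known tractable classes beyond additive are not closed under sums. This leads to two questions.
\begin{enumerate}
\item How many valuations from a tractable class must be added together before the problem becomes hard?
\item Is the problem hard for coverage and XOS valuations in their usual explicit representations?
\end{enumerate}

\paragraph{Our contribution.}
We obtain the following results for two agents.
\begin{enumerate}
\item The problem is \PLS-complete for the sum of \emph{two} OXS valuations, even if the agents are identical (Theorem~\ref{thm:main}). This is our main result.
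\item The problem can be solved in polynomial time for the sum of two budget-additive valuations (Theorem~\ref{thm:algo}). Such sums need not be weakly well-layered.
\item The problem is \PLS-complete for coverage valuations in which every element is covered by at most two goods, and for XOS valuations given by a list of clauses (Theorems~\ref{thm:coverage} and~\ref{thm:xos}).
\end{enumerate}
The first result settles the first question for OXS and for gross substitutes valuations: one summand is easy, and two or more are \PLS-complete. Nor can one of the two summands be made additive, because the sum is then OXS. Together with the second result, it determines the complexity for sums of two valuations from any one of the classes additive, budget-additive, OXS and gross substitutes. We leave open the case of a constant number $k\geq3$ of budget-additive summands, and that of one budget-additive plus one OXS summand.

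The earlier lower bounds go through local search on a Kneser graph, and this route is not available for our main result. In those instances, a most valuable bundle of size $k$ and its complement form an EFX allocation. For the sum of two OXS valuations, a most valuable bundle of any given size can be found by a minimum-cost flow computation, and so can the answer to a demand query. Our result thus also shows that the ability to solve these optimization problems does not make EFX tractable. The reduction instead exploits the fact that \emph{both} bundles must be valuable. We let each agent enforce half of the constraints of a construction, and we synchronize the two agents so that they improve a common objective in turns.

\paragraph{Further related work.}
With three or more agents, EFX allocations can fail to exist even for weighted coverage valuations \citep{AMMMSSW26}. \citet{AR24} carried the two-agent lower bounds over to epistemic EFX. We use equitability up to any good (EQX) as an intermediate notion. It goes back to \citet{GMT14}, and \citet{BBPP23} showed how to compute it for weakly well-layered valuations. \citet{AACMS26} showed that the local search of Plaut and Roughgarden can be made polynomial, from any starting point, for identical cancelable valuations. Our Lemma~\ref{lem:repair} is a statement of a similar kind for two different affine functions.

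Evaluating a circuit by means of geometrically decreasing weights is a standard technique in \PLS reductions; see \citet{SY91}, and \citet{ST25} for hard problems with lexicographic objectives. Our coverage result is closely related to the \PLS-completeness of \textsc{Odd Max Bisection} under single flips, due to \citet{MMRS23}.

\paragraph{Outline.}
Section~\ref{sec:prelims} contains the definitions. Section~\ref{sec:algo} gives the algorithm for budget-additive summands. Section~\ref{sec:pls} proves the main result, and Section~\ref{sec:explicit} treats coverage and XOS valuations. The hardness proofs do not depend on Section~\ref{sec:algo}.

\section{Preliminaries}\label{sec:prelims}

Let $M$ be a set of $m$ goods. A \emph{valuation} is a monotone function $v\colon2^M\to\mathbb R_{\geq0}$ with $v(\emptyset)=0$. All numbers in the input are integers written in binary. We abbreviate $S\cup\{g\}$ and $S\setminus\{g\}$ to $S+g$ and $S-g$, and write $[\mathcal P]\in\{0,1\}$ for the truth value of a statement $\mathcal P$.

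A set function is \emph{affine} if it has the form $p(S)=p(\emptyset)+\sum_{g\in S}p_g$, with coefficients of any sign. An affine valuation is \emph{additive}. We consider four further classes, each in the representation given by its definition.
\begin{itemize}
\item A \emph{budget-additive} valuation has the form $\min\{a(S),\alpha\}$, with $a$ additive and $\alpha\geq0$.
\item An \emph{OXS} valuation is given by a bipartite graph between the goods and a set of \emph{slots}, with nonnegative edge weights. The value of $S$ is the largest weight of a matching that uses only goods of $S$.
\item A \emph{graph coverage} valuation is given by a graph on $M$, possibly with loops, with nonnegative edge weights. The value of $S$ is the total weight of the edges that have an endpoint in $S$.
\item An \emph{XOS} valuation is the maximum of a list of additive valuations, called its clauses.
\end{itemize}
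OXS valuations are gross substitutes and hence submodular \citep{LLN06}, so their sums are submodular too. We use two closure properties. First, a sum of OXS valuations that depend on pairwise disjoint sets of goods is OXS: take the disjoint union of the graphs. Second, the sum of an OXS valuation and an additive valuation $a$ is OXS: add $a_g$ to every edge at $g$, and give $g$ a private slot of weight $a_g$.

\paragraph{EFX and EQX.}
An \emph{allocation} is a partition of $M$ into one bundle $X_i$ per agent. It is \emph{EFX} if $v_i(X_i)\geq v_i(X_j-g)$ for all agents $i,j$ and all $g\in X_j$. For two monotone functions $v_1,v_2$, which need not vanish on $\emptyset$, an allocation $(A,B)$ is \emph{EQX} if
\[
v_1(A-g)\leq v_2(B)\ \text{ for all }g\in A,\qquad v_2(B-g)\leq v_1(A)\ \text{ for all }g\in B.
\]
The two notions coincide when $v_1=v_2$. By cut-and-choose, finding an EFX allocation for two different agents reduces to finding one for two copies of either agent \citep{PR20}.

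\section{Polynomial-time Algorithm for Sums of Two Budget-Additive Valuations}\label{sec:algo}

In this section $v(S)=\min\{a(S),\alpha\}+\min\{b(S),\beta\}$, where $a$ and $b$ are additive. A weakly well-layered valuation is one for which greedy selection, within any set of goods, produces a most valuable bundle of every size. This can fail for $v$.

\begin{example}
Take three goods with $a=(3,0,2)$, $b=(0,3,2)$ and $\alpha=\beta=3$. Greedy selection starts with the third good and reaches value $5$ with two goods. The first two goods have value $6$.
\end{example}

Our algorithm runs the local search of \citet{PR20}, and takes a shortcut whenever both bundles can be valued by affine functions. We describe the shortcut first.

\subsection{Repairing an allocation for two affine functions}

\begin{lemma}\label{lem:repair}
Let $p,q$ be monotone affine functions, let $\emptyset\neq F\subseteq M$, and put $P=\max_{g\in F}p_g$ and $Q=\max_{g\in F}q_g$. Let $(A,B)$ be an allocation with $t_0:=\min\{p(A),q(B)\}<\tau$, $p(A)\leq t_0+P$ and $q(B)\leq t_0+Q$. By reallocating goods of $F$ only, we can compute in polynomial time an allocation $(A',B')$ such that $s:=\min\{p(A'),q(B'),\tau\}$ satisfies:
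\begin{enumerate}[(i)]
\item $s\geq t_0$, $p(A')\leq s+P$ and $q(B')\leq s+Q$;
\item if $s<\tau$, then $p(A'-g)\leq s$ for all $g\in A'\cap F$, and $q(B'-g)\leq s$ for all $g\in B'\cap F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Absorb the goods outside $F$ into the constant terms of $p$ and $q$. Each agent sorts $F$ by its own coefficients, largest first. Let $S_0\subseteq F$ be the bundle of an agent with value $t_0$. The agents now take turns. Suppose that one agent has chosen $S_i$, of value $t_i$. If the other agent values $F\setminus S_i$ at most $t_i$, it receives $F\setminus S_i$ and we stop. Otherwise it chooses the shortest prefix $S_{i+1}$ of $F\setminus S_i$, in its own order, whose value $t_{i+1}$ exceeds $t_i$.

This takes $O(m)$ turns. Indeed, $S_{i+2}$ is a nonempty prefix of a set containing $S_i$. So if $S_i\not\subseteq S_{i+2}$, the last good of $S_{i+2}$ precedes the last good of $S_i$, and this cannot persist for more than $O(m)$ turns. Once $S_i\subseteq S_{i+2}$, the set $S_{i+1}$ is also a prefix of $F\setminus S_{i+2}$, whence $S_{i+1}\subseteq S_{i+3}$. By induction both agents' sets grow from then on, and strictly so because their values increase.

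If we stop at $i=0$, both agents have value $t_0$. If we stop at $i\geq1$, the smaller value is that of $F\setminus S_i\supseteq S_{i-1}$, which is at least $t_{i-1}\geq t_0$. Removing the last good of $S_i$, and hence any good of $S_i$, leaves value at most $t_{i-1}$. Thus, if the smaller value is below $\tau$, the allocation satisfies (ii) and $s\geq t_0$. The upper bounds in (i) follow from (ii) for an agent who holds a good of $F$, and from the hypothesis for an agent who holds none.

If both values are at least $\tau$, we use the allocation only as a target, and start again from $(A,B)$. While some agent has value below $\tau$, give it a good of its target bundle that it does not yet hold. Every good moves at most once, and both values end up at least $\tau$. Since an agent receives goods only while its value is below $\tau$, (i) holds with $s=\tau$.
\end{proof}

\subsection{The algorithm}

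\begin{theorem}\label{thm:algo}
An EFX allocation for two agents can be computed in polynomial time if one of them has a valuation that is the sum of two budget-additive valuations, and the other valuation can be evaluated in polynomial time.
\end{theorem}

\begin{proof}
By cut-and-choose, assume that both agents have valuation $v$. With the affine functions $\varphi_0=a+b$, $\varphi_1=a+\beta$ and $\varphi_2=b+\alpha$, we have $v=\min\{\varphi_0,\varphi_1,\varphi_2,\alpha+\beta\}$.

The \emph{level} of an allocation is the smaller of its two values. A \emph{move} $(S,g,T)$ replaces bundles $S$ and $T+g$ by $S+g$ and $T$, and is allowed if $v(T)>v(S)$. We call $S$ and $T$ its two \emph{parts}. Moves never lower the level, and an allocation is EFX exactly when no move is allowed. A move is a \emph{switch} if $v(S+g)>v(T)$. Successive moves go in the same direction until a switch occurs, so within $m$ moves we reach a switch or an EFX allocation.

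Put $\gamma_a=a(M)-\alpha+\beta$ and $\gamma_b=b(M)-\beta+\alpha$. The following $O(m^2)$ numbers, for $g,h\in M$ and $k\in\{0,1,2\}$, are called \emph{critical}:
\begin{gather*}
\alpha+\beta,\qquad\gamma_a,\qquad\gamma_b,\qquad\gamma_a-a_g,\qquad\gamma_b-b_g,\\
\tfrac12\big(\varphi_k(M-g)+\varphi_k(\emptyset)\big),\qquad\tfrac13\big(a(M)+b(M)+\alpha+\beta-a_g-b_h\big).
\end{gather*}
Consider an allocation of level $t$. If $t=\alpha+\beta$, it is EFX. Otherwise let $\tau\leq\alpha+\beta$ be the least critical number above $t$. It suffices to show how to reach, in polynomial time, an EFX allocation or level at least $\tau$. We perform arbitrary moves, with the repairs described below, and stop as soon as either goal is met. In the analysis we may therefore assume that every switch satisfies $t\leq v(S)<v(T)<\tau$.

A bundle $S$ with $v(S)<\tau$ has \emph{type} $1$ if $b(S)>\beta$, type $2$ if $a(S)>\alpha$, and type $0$ otherwise. The type $k$ is unique, and $v(S)=\varphi_k(S)$. Call $g$ \emph{live} if $\varphi_k(M-g)+\varphi_k(\emptyset)\geq2\tau$ for all $k$. For a move $(S,g,T)$ this sum equals $\varphi_k(S)+\varphi_k(T)>2t$, so only live goods move. It follows that the two parts of a switch have different types $j$ and $k$. The allocation $(S+g,T)$ then satisfies the hypotheses of Lemma~\ref{lem:repair} with $p=\varphi_j$, $q=\varphi_k$, $t_0=v(T)$ and any $F$ containing $g$. We call this application of the lemma a \emph{repair on $F$}.

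\medskip\noindent\textbf{Case 1: $\gamma_a\leq t$ or $\gamma_b\leq t$.}
By symmetry assume $\gamma_a\leq t$. If two disjoint bundles both have $\varphi_1\geq t$, then both have $a\leq a(M)-(t-\beta)\leq\alpha$, so $v=\min\{\varphi_0,\varphi_1\}$ on both. Hence the first switch has types $0$ and $1$. We follow it by a repair on the live goods. By liveness, $p(A')+p(B')\geq2\tau+P$, so (i) gives $p(B')\geq2\tau-s\geq s$. Likewise $q(A')\geq s$. Both bundles thus have $\varphi_0,\varphi_1\geq s\geq t$, and the level is at least $s$. If $s=\tau$, we are done. Otherwise no live good can move, by (ii), and the allocation is EFX.

\medskip\noindent\textbf{Case 2: $\gamma_a,\gamma_b\geq\tau$.}
Call $g$ \emph{$a$-large} if $a_g\geq\gamma_a-t$. Any other good has $a_g\leq\gamma_a-\tau$. Define \emph{$b$-large} similarly, and call a good \emph{small} if it is neither. A switch with types $0$ and $1$ moves an $a$-large good, because then
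\[
a_g=a(M)-a(S)-a(T)>a(M)-\alpha-(\tau-\beta)=\gamma_a-\tau.
\]
Similarly, a switch with types $0$ and $2$ moves a $b$-large good. So a switch that moves a small good has types $1$ and $2$. We follow every such switch by a repair on the small goods.

In this repair, let $A'$ be the bundle valued by $\varphi_1$ and $B'$ the one valued by $\varphi_2$. From $\varphi_1(A')\leq s+\gamma_a-\tau$ and its analogue for $B'$ we get
\begin{equation}\label{eq:saturated}
a(B')\geq\alpha+\tau-s,\qquad b(A')\geq\beta+\tau-s.
\end{equation}
Hence $v(A')=\min\{\varphi_1(A'),\alpha+\beta\}\geq s$, and likewise $v(B')\geq s$. So the repair does not lower the level. If $s=\tau$, we are done. Otherwise, by (ii), the next move must involve a large good. It therefore suffices to bound the number of moves of large goods after the first switch.

\medskip\noindent\textbf{The agents keep their roles.}
We claim that the two bundles can be named $A$ and $B$, once and for all, so that at every switch the types of the parts held in $A$ and in $B$ are $(1,0)$, $(1,2)$ or $(0,2)$. Choose the names to fit the first switch. Suppose that the claim holds at a switch $(S,g,T)$, and let $(S',h,T')$ be the next one.

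If there is a repair in between, then by \eqref{eq:saturated} with $s<\tau$, the part $S'$ has type $1$ if it is held in $A$, and type $2$ if it is held in $B$. As $T'$ has a different type, the claim follows. If there is no repair, then $S'\supseteq T$. If $T$ has type $1$ or $2$, then $S'$ has the same type and the claim follows again.

By symmetry, the remaining case is that $T$ is held in $B$ and has type $0$, while $S$ has type $1$. Then $\varphi_1(S')\geq\varphi_1(T)\geq2\tau-v(S)>\tau$, so $S'$ does not have type $1$. The claim can thus fail only if $S'$ has type $0$ and $T'$ has type $2$. In that case
\[
v(S)+v(T')+\big(a(T)+b(S')\big)=a(M)+b(M)+\alpha+\beta-a_g-b_h,
\]
and $v(T)\leq a(T)+b(S')\leq v(S')$. The three terms on the left lie in $[t,\tau)$, and $v(T')>t$. Their average is a critical number in $(t,\tau)$, a contradiction.

\medskip\noindent\textbf{Counting moves of large goods.}
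A \emph{run} consists of the moves after a switch and its repair, if any, up to and including the next switch (or up to the end). Suppose that an $a$-large good $g$ leaves $A$ in some run. Just before it leaves, $\varphi_1(A)>t+a_g\geq\gamma_a$, which means $a(B)<\alpha$. Since $B$ only grows during the run, $a(B)<\alpha$ held at its start. By \eqref{eq:saturated}, the run did not start with a repair. By the claim, it started after a switch $(S,h,T)$ into $A$ with types $(1,0)$. So $h$ is $a$-large. Moreover, when $g$ leaves we have
\[
v(S)<\varphi_1(A-g)\leq v(S)+a_h-a_g,
\]
so $a_g<a_h$. No second $a$-large good leaves in the same run. Just before it did, we would still have $a(B)<\alpha$, and so $v(B)\geq t+a_g\geq\tau$, although $B$ is the poorer bundle.

Every departure of an $a$-large good from $A$ is thus matched with its own arrival of a good with larger $a$-value. Rank the $a$-large goods $1,2,\dots$ by increasing $a$-value. The sum of the ranks in $A$ lies in $[0,m^2]$ and is unaffected by repairs. Each arrival, together with its matched departure if there is one, raises this sum. So there are at most $2m^2$ moves of $a$-large goods. The same holds for $b$-large goods, with $B$ in place of $A$.
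\end{proof}

\section{\PLS-completeness for Sums of Two OXS Valuations}\label{sec:pls}

\paragraph{Polynomial Local Search (\PLS).}
A reduction between search problems consists of two polynomial-time maps. One transforms instances, and the other turns every solution of the new instance into a solution of the original. The class \PLS \citep{JPY88} consists of the total \textsf{NP} search problems that reduce to finding a local optimum, in a setting where an initial solution, the objective value and an improving neighbor can be computed in polynomial time.

We use two \PLS-complete problems. In \FLIP we are given a Boolean circuit $C$ whose output is read as a nonnegative integer, and we seek an input $x$ such that no single bit flip increases $C(x)$ \citep{JPY88}. In \CUT we are given a graph with positive integer edge weights, and we seek a cut whose weight cannot be increased by moving one vertex \citep{SY91}. The latter problem remains \PLS-complete on graphs of maximum degree five \citep{ET11}.

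\subsection{\PLS-membership}

Let \EFX be the problem of finding an EFX allocation for agents who share one valuation. \citet{GHH25} proved that it lies in \PLS when the valuation is given by a circuit, for any number of agents, and deduced the same for two different agents. All our valuations are monotone and can be evaluated in polynomial time, so this result applies. Only hardness remains to be proved, both here and in Section~\ref{sec:explicit}.

\subsection{\PLS-hardness}

\begin{theorem}\label{thm:main}
Computing an EFX allocation for two identical agents is \PLS-complete when their valuation is the sum of two OXS valuations.
\end{theorem}

The proof is the composition of Lemmas~\ref{lem:identical}, \ref{lem:chains} and~\ref{lem:flip}. The first allows the two bundles to be evaluated by different functions. The second, which is the core of the argument, uses this freedom to simulate a circuit whose gates can be held in the wrong state by side constraints. The third encodes \FLIP in such a circuit.

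\subsubsection{\texorpdfstring{$\EQ\leq\EFX$}{Equitability <= Identical-EFX}}

\begin{definition}[\EQ]
An instance consists of two functions $v_i=\kappa_i+f_i^1+f_i^2$ for $i=1,2$, where $\kappa_i\geq0$ is a constant and each $f_i^k$ is OXS. A solution is an EQX allocation.
\end{definition}

\begin{lemma}\label{lem:identical}
\EQ reduces to \EFX for two agents whose valuation is the sum of two OXS valuations.
\end{lemma}

\begin{proof}
Take the four sets of slots to be disjoint, and add isolated slots so that each agent has $q\geq1$ slots in total. Introduce new goods $z_1,\dots,z_{2q}$, and let $Z_1$ and $Z_2$ contain those of odd and even index, respectively. Pair the goods of $Z_1$ bijectively with the slots of agent~2, and the goods of $Z_2$ with the slots of agent~1.

Let $H$ be an upper bound on all edge weights. For $k=1,2$, define an OXS valuation $F^k$ by taking the union of the graphs of $f_1^k$ and $f_2^k$, and joining each slot to its new good by an edge of weight $H$. In a bundle containing $Z_1$, each slot of agent~2 is best used by its new good. So for $S\subseteq M$, the value $F^k(S\cup Z_1)$ equals $f_1^k(S)$ plus $H$ times the number of slots of $f_2^k$. The same holds with the agents exchanged. Define
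\begin{align*}
u(S)&=F^1(S)+F^2(S)+\kappa_1[z_1\in S]+\kappa_2[z_2\in S],\\
v(S)&=u(S)+\sum_{j=1}^{2q-1}T_j\,|S\cap\{z_j,z_{j+1}\}|,
\end{align*}
where $T_j=4^{2q-j}(V+1)$ and $V$ is the value under $u$ of all goods together. The additive terms can be absorbed into $F^1$, so $v$ is the sum of two OXS valuations.

Consider an EFX allocation for $v$. Suppose that $z_j$ and $z_{j+1}$ lie in the same bundle $X$, and take $j$ minimal. If $Y$ is the other bundle, then
\[
v(X-z_{j+1})-v(Y)\geq T_j-2\sum_{l>j}T_l-V\geq T_j/3-V>0,
\]
a contradiction. So the bundles are $A\cup Z_1$ and $B\cup Z_2$ for some allocation $(A,B)$ of $M$. Since $v(S\cup Z_i)=v_i(S)+qH+\sum_jT_j$ for all $S\subseteq M$, the allocation $(A,B)$ is EQX.
\end{proof}

\subsubsection{\texorpdfstring{$\LC\leq\EQ$}{Locked-Circuit <= Equitability}}

\begin{definition}[\LC]
An instance consists of the following.
\begin{enumerate}
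\item Boolean variables $x_1,\dots,x_N$, called \emph{gates}. Each gate has a \emph{demand}. The demand of $x_1$ is the constant $1$. Every other demand is the conjunction of two literals of earlier gates, called the \emph{inputs} of the gate.
\item A list of clauses (disjunctions of literals), each mentioning any gate at most once.
\item A second linear order $\prec$ on the gates, and a \emph{head} for each clause. The head is a gate $x$ that occurs negated in the clause, such that $y\prec x$ for every gate $y$ occurring unnegated in it.
\end{enumerate}
Under an assignment, a gate is \emph{correct} if its value equals its demand. A clause is \emph{safe} if it contains a true literal of a correct gate. A solution is an assignment that satisfies all clauses, together with an injective map that sends each incorrect gate to an unsafe clause containing a true literal of that gate.
\end{definition}

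Informally, a gate may be wrong only if it is needed to keep some clause satisfied. For gates, the words ``earlier'' and ``first'' always refer to the order $x_1,\dots,x_N$.

\begin{lemma}\label{lem:chains}
\LC reduces to \EQ.
\end{lemma}

\begin{proof}
Each gate is represented by a chain of goods, which change hands one at a time as the gate passes from $0$ to $1$. The first OXS summand of each agent enforces every other link of the chains. The second summand enforces the clauses and pushes each chain towards its demand. Throughout, agent~1 holds $A$ and agent~2 holds $B$.

\medskip\noindent\textbf{Chains.}
Let $K=6L$, where $L$ is polynomially bounded and large enough for the choices below. Each gate $x$ has its own goods $g_1,\dots,g_K$. A good $g_j$ is \emph{moved} if $j$ is odd and $g_j\in A$, or if $j$ is even and $g_j\in B$. A \emph{constraint} of an agent is a set of goods, and it is \emph{met} if the agent holds at least one of them.

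For $1\leq j<K$, the \emph{link} $\{g_j,g_{j+1}\}$ is a constraint of agent~1 if $j$ is odd, and of agent~2 if $j$ is even. In both cases it says that $g_{j+1}$ is moved only if $g_j$ is. An allocation is \emph{orderly} if it meets all links. The moved goods of $x$ are then $g_1,\dots,g_p$ for some \emph{position} $p=p_x\in\{0,\dots,K\}$. The gate has value $0$ if $p\leq2L$, has value $1$ if $p\geq4L$, and is \emph{undecided} otherwise. On orderly allocations, each indicator $[p_x\geq j]$ is an affine function of either agent's bundle. Hence so is every function of $p_x$.

\medskip\noindent\textbf{Locks and ports.}
We designate some distinct goods in the chain of $x$ as \emph{special}, avoiding $g_1$ and $g_K$ and never choosing two consecutive goods.
\begin{itemize}
\item Each occurrence of $\neg x$ in a clause gets a \emph{lock} $g_j$ with $j$ odd and $j\leq2L$. Each unnegated occurrence of $x$ gets a lock $g_j$ with $j$ even and $j>4L$.
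\item For each occurrence of a literal of $x$ in a demand, each agent gets two \emph{ports}, with indices in $(2L,4L]$ and of opposite parity. When $x$ is decided, the agent holds one of them exactly if the literal is true, and the other exactly if it is false. We call them the \emph{true port} and the \emph{false port}.
\end{itemize}
For each clause, the set of its locks is a further constraint of agent~2. In an orderly allocation, a lock lies in $B$ only if its gate is decided and its literal is true.

\medskip\noindent\textbf{Pushing a chain towards its demand.}
For a gate at position $p$ with demand $d\in\{0,1\}$, we would like both agents to receive the score
\[
I(p,d)=d(2p-2K)-p.
\]
This score increases by $1$ with each step towards the \emph{target} position $dK$. The special goods are not available for this purpose, so we realize the score only approximately.

For each agent $i$, we assign \emph{increments} to the goods of the chain. In each link of agent $i$, one non-special good gets increment $4$. For agent~2, the goods $g_1$ and $g_K$ also get increment $2$. All other increments are $0$. Let $\Delta_i(p)$ be the sum of the increments of $g_1,\dots,g_p$. Then $\Delta_1(p)=2p$ for even $p$. The error $\varepsilon(p)=\Delta_2(p)-2p$ vanishes for odd $p$ and for $p\in\{0,K\}$. For the remaining $p$, it equals $2$ if the increment of the link $\{g_p,g_{p+1}\}$ is on $g_p$, and $-2$ if it is on $g_{p+1}$.

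Fix an agent $i$ and a gate $x\neq x_1$. A good of the chain with positive increment is a \emph{gain} if agent $i$ holds it when it is moved, and a \emph{loss} otherwise. Let $G(p)$ be the total increment of the gains with index at most $p$, and $H(p)$ that of the losses with index above $p$. Thus
\[
G(K)+H(0)=2K,\qquad\Delta_i(p)=G(p)+H(0)-H(p).
\]
Define an OXS valuation $h_{i,x}$ with three slots, using agent $i$'s four ports for the demand of $x$.
\begin{itemize}
\item Each gain $g_j$ is joined to the first slot with weight $G(j)$. Both false ports are joined to this slot with weight $G(K)$.
\item Each loss $g_j$ is joined to the second slot with weight $H(j-1)$. Both true ports are joined to the second and third slots with weight $H(0)$.
\end{itemize}
Consider an orderly allocation in which the inputs of $x$ are decided. Let $k$ of the two literals be true, so that the demand is $d=[k=2]$. For agent $i$'s bundle, the first slot contributes $(1-d)G(K)+dG(p)$, and the other two contribute $kH(0)+(1-d)H(p)$. The total is
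\[
d\big(\Delta_i(p)-2K\big)+\big(G(K)+kH(0)+H(p)\big).
\]
The second term is affine, since $k$ is the number of true ports held. For $x=x_1$ the first term is affine as well, and we put $h_{i,x}=0$.

We can therefore add an affine function to $h_{i,x}$ and obtain a function $f_{i,x}$ that, on all orderly allocations in which the inputs of $x$ are decided, satisfies
\begin{align*}
f_{1,x}(A)&=d\big(\Delta_1(p)-2K\big)-p,\\
f_{2,x}(B)&=d\big(\Delta_2(p)-2K\big)-p-\max\{0,\varepsilon(p)\}-[p\text{ is even and }2L<p<4L].
\end{align*}
Since $f_{2,x}(B)-I(p,d)$ equals $d\varepsilon(p)-\max\{0,\varepsilon(p)\}$ minus the last bracket, these allocations have the following properties.
\begin{enumerate}[(P1)]
\item If $p$ is even, then $f_{1,x}(A)=I(p,d)$.
\item We have $f_{2,x}(B)\leq I(p,d)$. If $p$ is even and $x$ is undecided, then $f_{2,x}(B)\leq I(p,d)-1$.
\item We have $f_{2,x}(B)=I(p,d)$ if $p$ is odd or $p\in\{0,K\}$. The same holds for even $p$ if $d=1$ and $g_{p+1}$ is a lock, or if $d=0$ and $g_p$ is a lock.
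\end{enumerate}
For the last statement, note that $x$ is decided in both cases. As locks have increment $0$, we have $\varepsilon(p)=2$ in the first case and $\varepsilon(p)=-2$ in the second.

\medskip\noindent\textbf{The two functions.}
Let $U\geq1$ be a polynomially bounded integer with $|f_{i,x}(S)|\leq U$ for all $i,x,S$, and put
\[
\Phi_i=\sum_{k=1}^N(2U+1)^{N-k}f_{i,x_k}.
\]
These sums compare lexicographically:
\begin{itemize}
\item[$(*)$] If $f_{i,x}(S)\geq f_{j,x}(T)+1$, and $f_{i,y}(S)\geq f_{j,y}(T)$ for all gates $y$ earlier than $x$, then $\Phi_i(S)>\Phi_j(T)$.
\end{itemize}
Choose an integer $\Lambda>(2U+1)^N$ that exceeds the absolute value of every coefficient in the affine parts of $\Phi_1$ and $\Phi_2$. In particular, $|\Phi_i|<\Lambda/2$.

List all constraints as $D_1,\dots,D_R$, as follows. Go through the gates in the order $\prec$. For each gate, first list the constraints of the clauses of which it is the head, and then its links by increasing index. With $m=NK$ and $\pi_r=2^{R-r}\Lambda(m+2)$, define
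\[
v_i(S)=\kappa-\sum_{r:\ D_r\text{ belongs to }i}\pi_r\,[S\cap D_r=\emptyset]+\Lambda|S|+\Lambda[i=2]+\Phi_i(S).
\]

This is an instance of \EQ for a large enough constant $\kappa$. Indeed, $-\pi_r[S\cap D_r=\emptyset]$ is a constant plus an OXS valuation with a single slot. The links of agent $i$ are pairwise disjoint, so their terms form one OXS valuation. We add to it all linear terms, whose total coefficients are nonnegative by the choice of $\Lambda$. The second OXS valuation consists of the scaled functions $h_{i,x}$ and, for $i=2$, the terms of the clauses. These also depend on pairwise disjoint sets of goods, because $h_{i,x}$ uses only non-special goods of $x$ and its own ports, while a clause uses only its own locks. All numbers have polynomially many bits.

Now let $(A,B)$ be an EQX allocation. We decode it in four steps.

\medskip\noindent\textbf{All constraints are met.}
Every constraint $D_r$ contains a good $g$ such that all constraints of the \emph{other} agent containing $g$ come later in the list. For a clause, take the lock of its head, which lies in just one constraint of agent~1, a link of the head. For a link $\{g_j,g_{j+1}\}$ of $x$, take $g_{j+1}$. The next link comes later. A clause matters only if the link belongs to agent~1. In that case $j+1$ is even, so $x$ occurs unnegated in the clause and precedes its head in the order $\prec$.

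Suppose that $D_r$ is the first constraint that is not met. Its owner pays a penalty of at least $\pi_r$. The other agent holds $g$, and after discarding $g$ pays at most $\sum_{r'>r}\pi_{r'}=\pi_r-\Lambda(m+2)$. The remaining terms of the two agents differ by less than $\Lambda(m+2)$. This contradicts EQX.

\medskip\noindent\textbf{All positions are even.}
Let $\nu$ be the number of gates at odd positions, so that $|A|-|B|=2\nu$, and suppose that $\nu\geq1$. In a chain at an odd position $p$, agent~1 holds both goods of its link $\{g_p,g_{p+1}\}$. Handing either good $g$ to agent~2 keeps all constraints met and changes the position to $p-1$ or $p+1$. For such a good,
\[
v_1(A-g)-v_2(B)=(2\nu-2)\Lambda+\Phi_1(A-g)-\Phi_2(B).
\]
It suffices to choose $g$ with $\Phi_1(A-g)>\Phi_2(B)$.

Let $x$ be the first gate that is undecided or at an odd position. The inputs of $x$ and of all earlier gates are decided. Moreover, $g$ cannot lie in an earlier chain. By (P1) and (P2), every earlier gate $y$ has $f_{1,y}(A-g)\geq f_{2,y}(B)$. If $p_x$ is odd, choose $g$ to move $x$ towards its target. If $p_x$ is even, then $x$ is undecided, and we choose $g$ in any chain at an odd position. In both cases (P1) and (P2) give $f_{1,x}(A-g)\geq f_{2,x}(B)+1$. By $(*)$, this contradicts EQX. Hence $\nu=0$ and $|A|=|B|$.

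\medskip\noindent\textbf{Every gate is at its target or blocked.}
Consider a gate with decided inputs and demand $d$, at an even position $p\neq dK$. Its \emph{next good} is $g_{p+1}$ if $d=1$, and $g_p$ if $d=0$. This good lies in $B$. The gate is \emph{blocked} if its next good is a lock, and $B$ contains no other lock of that clause. A gate that is at its target or blocked is decided, and has $f_{2,x}(B)=f_{1,x}(A)$ by (P1) and (P3).

We show by induction that every gate is at its target or blocked. Let $x$ be the first exception. Its inputs are decided, so it has a next good $g$. Handing $g$ to agent~1 keeps all constraints met. For clauses, this is because $x$ is not blocked. For links, either $p\in\{0,K\}$ and $g$ lies in no link of agent~2, or $B$ contains both $g_p$ and $g_{p+1}$. The new position is odd and one step closer to the target, so $f_{2,x}(B-g)=f_{1,x}(A)+1$ by (P1) and (P3). All earlier gates $y$ have $f_{2,y}(B-g)=f_{1,y}(A)$. By $(*)$,
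\[
v_2(B-g)-v_1(A)=\Phi_2(B-g)-\Phi_1(A)>0,
\]
which contradicts EQX.

\medskip\noindent\textbf{Reading off a solution.}
All gates are decided. Their values satisfy every clause, since $B$ contains one of its locks. A gate at its target is correct, and $B$ contains the locks of all its true literals. A blocked gate is incorrect: if $d=1$, its next good is a lock of $\neg x$ lying in $B$, so $x=0$, and the case $d=0$ is symmetric.

Map each blocked gate to the clause of its next good. This clause contains a true literal of the gate, and $B$ contains no other lock of the clause. So the clause is unsafe and the map is injective. We have obtained a solution of \LC.
\end{proof}

\subsubsection{\texorpdfstring{$\FLIP\leq\LC$}{Flip <= Locked-Circuit}}

\begin{lemma}\label{lem:flip}
\FLIP reduces to \LC.
\end{lemma}

\begin{proof}
Let $C$ be an instance of \FLIP. Encode an input $x$ by writing $C(x)+1$ in binary, with fixed width, followed by $x$. Let $n$ be the length of the codes. A string in $\{0,1\}^n$ is \emph{valid} if it is a code or equals $0^n$. Define a polynomial-time map $\operatorname{succ}$ as follows. It sends $0^n$ to some fixed code, sends the code of $x$ to the code of an improving neighbor if there is one, and fixes all other strings. For valid $z$, the string $\operatorname{succ}(z)$ is valid and lexicographically at least $z$. It suffices to find a valid fixed point.

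\medskip\noindent\textbf{The instance.}
We may use any polynomial-size circuit in earlier gates as a demand. Indeed, such a circuit can be computed by auxiliary gates that occur in no clause, and these are correct in every solution. The main gates are, in this order,
\[
a_1,b_1,\dots,a_n,b_n,\qquad w_1,y_1,\ell_1,\ \dots,\ w_n,y_n,\ell_n.
\]
Here $a_i,b_i,\ell_i$ are single gates, $w_i$ is a string of $n$ gates, and $y_i$ is a further string of gates. The string $b=b_1\cdots b_n$ will be the fixed point.

Call a string \emph{$i$-good} if it is valid and begins with $b_1\cdots b_{i-1}1$. Take a circuit that tests whether $w_i$ is $i$-good, and let $y_i$ have one entry for each of its internal values. Let $F_i(b_1,\dots,b_{i-1},w_i,y_i)$ be the usual CNF formula stating that $y_i$ is the computation of this circuit and that it accepts. The clauses of our instance are, for each $i$,
\[
\neg a_i\vee\ell_i,\qquad\text{and}\qquad\neg\ell_i\vee D\quad\text{for every clause $D$ of $F_i$}.
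\]
Their heads are $a_i$ and $\ell_i$, respectively. In the order $\prec$, the gates $a_i$ come last and the gates $\ell_i$ just before them.

For $1\leq i\leq n+1$, let $u_i=w_j$ for the largest $j<i$ with $b_j=1$, and let $u_i=0^n$ if there is no such $j$. The demands are as follows.
\begin{itemize}
\item The gate $a_i$ demands $1$ exactly if $a_j=b_j$ for all $j<i$.
\item The gate $b_i$ demands the value of $a_i$.
\item The string $w_i$ demands $u_i$ if $u_i$ begins with $b_1\cdots b_{i-1}1$, and $\operatorname{succ}(b)$ otherwise.
\item The string $y_i$ demands the computation of the test circuit on $b_1,\dots,b_{i-1},w_i$.
\item The gate $\ell_i$ demands $1$ exactly if $a_j=b_j$ for all $j<i$, all gates of $w_i$ and $y_i$ are correct, and $F_i$ is true.
\end{itemize}
Consider any solution of this instance.

\medskip\noindent\textbf{We have $a_j=b_j$ for all $j$.}
Let $j$ be the least exception, and let $i>j$. The gate $a_i$ demands $0$ and never occurs unnegated, so it is correct and equals $0$. Hence $\neg a_i\vee\ell_i$ is safe. The gate $\ell_i$ demands $0$ and has no other unnegated occurrence, so it too is correct and equals $0$. All clauses $\neg\ell_i\vee D$ with $i>j$ are therefore safe. These include all clauses that mention $b_j$, so $b_j$ is correct, a contradiction. Consequently every $b_i$ is correct and every $a_i$ demands $1$.

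\medskip\noindent\textbf{If $b_i=1$, then $w_i$ is $i$-good.}
We have $a_i=1$, so the clauses force $\ell_i=1$ and then $F_i$. In particular, all the strings $u_1,\dots,u_{n+1}$ are valid.

\medskip\noindent\textbf{If $b_i=0$, then the string demanded by $w_i$ is not $i$-good.}
The gate $a_i$ is incorrect, so it is mapped to its only clause $\neg a_i\vee\ell_i$, which is unsafe. Suppose that $\ell_i=1$. If $\ell_i$ were correct, this clause would be safe. If it were incorrect, it would be mapped to the same clause as $a_i$. Both are impossible, so $\ell_i=0$.

If $\ell_i$ demanded $1$, then $F_i$ would be true and all its gates correct. All clauses containing $\neg\ell_i$ would then be safe, although $\ell_i$ is incorrect, which is impossible. So $\ell_i$ demands $0$ and is correct. Hence all clauses $\neg\ell_i\vee D$ are safe, and the gates of $w_i$ and $y_i$ are correct. Since $\ell_i$ demands $0$, the formula $F_i$ must be false. Thus $w_i$, which equals the demanded string, is not $i$-good.

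\medskip\noindent\textbf{The string $b$ is a valid fixed point.}
Let $j$ be the last index with $b_j=1$, or $j=0$ if there is none. The string $u=u_{n+1}$ agrees with $b$ in the first $j$ positions. If $u\neq b$, their first difference is at some $i>j$. Then $b_i=0$, and $u_i=u$ is $i$-good and is demanded by $w_i$, a contradiction. So $b=u$ is valid.

If $\operatorname{succ}(b)\neq b$, let $i$ be their first difference. Then $b_i=0$ and $\operatorname{succ}(b)$ is $i$-good. In either case of its definition, the string demanded by $w_i$ is $i$-good, again a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{\PLS-completeness for Coverage and XOS Valuations}\label{sec:explicit}

\subsection{Graph coverage}

A coverage valuation in which every element is covered by only one good is additive. We show that two goods per element suffice for hardness. The local search problem that appears in the proof is the odd bisection problem of \citet{MMRS23}; we give a direct reduction.

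\begin{theorem}\label{thm:coverage}
Computing an EFX allocation for two identical agents with a graph coverage valuation is \PLS-complete.
\end{theorem}

\begin{proof}
Take an instance of \CUT with vertices $1,\dots,n$ and weights $w_{ij}$, where $w_{ij}=0$ for non-edges. The $m=2n+1$ goods are $i^+$ and $i^-$ for each vertex $i$, and a dummy good. For signs $s,t$ and $i\neq j$, let $\omega(i^s,j^t)=2st\,w_{ij}$ and $\omega(i^+,i^-)=2$. Let $\omega$ vanish on pairs that contain the dummy. Join every two goods by an edge of weight $\Lambda+\omega$, and put a loop of weight $1$ on the dummy. Choose $\Lambda$ large enough that all weights are positive and that, among proper subsets of $M$, a larger set always has larger value.

Counting the loop twice, every good has weighted degree $D=(m-1)\Lambda+2$. With $y_i=[i^+\in S]-[i^-\in S]$, we get
\[
2v(S)=D|S|+\Lambda|S|(m-|S|)+c(S),\qquad c(S)=-4\sum_{i<j}w_{ij}y_iy_j+2\sum_iy_i^2,
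\]
where $c(S)=c(M\setminus S)$ is the total of $\omega$ across the cut. In an EFX allocation the bundles must have sizes $|A|=n$ and $|B|=n+1$, up to renaming. Moreover, $c(A)\geq c(B-g)=c(A+g)$ for every $g\in B$.

The first sum in $c$ is affine in each $y_i$. So if $i^+,i^-\in B$, then adding a suitable one of them to $A$ raises $c$ by at least $2$. Hence $A$ contains exactly one good of each pair, and defines a cut $y\in\{\pm1\}^n$. If moving vertex $i$ improved this cut, then negating $y_i$ would raise the first term of $c$ by at least $8$. Adding the other good of pair $i$ to $A$ sets $y_i=0$, and would raise $c$ by at least $4-2>0$. So $y$ is a locally optimal cut.
\end{proof}

\subsection{XOS valuations given by their clauses}

\begin{theorem}\label{thm:xos}
Computing an EFX allocation for two identical agents is \PLS-complete when their valuation is XOS and is given by its list of clauses.
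\end{theorem}

\begin{proof}
It suffices to prove hardness of EQX for two functions $v_1,v_2$, each a maximum of polynomially many monotone affine \emph{pieces}. To see this, add two goods $z_1,z_2$. Turn each piece of $v_i$ into a clause by replacing its constant term $\kappa$ with the weight $H+\kappa$ on $z_i$. For large $H$, every EFX allocation separates $z_1$ from $z_2$, and $v(S+z_i)=H+v_i(S)$ for all sets $S$ of original goods.

\medskip\noindent\textbf{Exchanges.}
Take an instance of \CUT of maximum degree five, without isolated vertices, with edges $e_1,e_2,\dots$ of weights $w_1,w_2,\dots$. The set $G$ of \emph{basic} goods consists of the vertices and two goods $u_k,r_k$ for each edge $e_k$. Put $E_k=e_k\cup\{u_k,r_k\}$. For $X\subseteq G$, let
\[
\eta(X)=\sum_k8^k\big(|X\cap E_k|-2\big),\qquad c(X)=4\sum_kw_k\big([u_k\in X]-[r_k\in X]\big).
\]
The function $\eta$ is strictly increasing. Call $X$ \emph{balanced} if $|X\cap E_k|=2$ for all $k$.

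An \emph{exchange} at a vertex $i$ is a triple $\mu=(L,P,Q)$. Here $L$ is the union of the sets $E_k$ with $i\in e_k$. The sets $P,Q\subseteq L$ each contain exactly two goods of every such $E_k$, they contain the same neighbors of $i$, and $c(Q)>c(P)$. There are polynomially many exchanges, as $|L|\leq16$. Write $X^\mu=(X\setminus L)\cup P$. Then $\eta((X\setminus L)\cup Q)=\eta(X^\mu)$, so
\begin{equation}\label{eq:eta}
\eta(X)\geq\eta(X^\mu)\quad\text{whenever $P\subseteq X$ or $Q\subseteq X$.}
\end{equation}

The exchange \emph{applies} to $X$ if $X\cap L=P$. Suppose that $X$ is balanced and no exchange applies to it, and consider the cut defined by the vertices in $X$. Uncut edges contribute $0$ to $c(X)$. Every cut edge has $u_k\in X$, since otherwise we could exchange $r_k$ for $u_k$. So $c(X)$ is four times the weight of the cut. An improving vertex move would give an applicable exchange, so the cut is locally optimal.

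\medskip\noindent\textbf{The two functions.}
Add one more good $f_\mu$, called a \emph{flag}, for each exchange. For an allocation $(A,B)$, put $X=A\cap G=G\setminus B$. The pieces are listed below, with $\mu=(L,P,Q)$ ranging over all exchanges. Each is read as a function of its owner's bundle.
\[
\begin{array}{c|l|l}
\text{agent}&\text{piece}&\text{required goods}\\\hline
1&K\eta(X)+c(X)+1&\text{all flags}\\
1&K\eta(X^\mu)+c(X^\mu)+1&P\text{ and all flags except }f_\mu\\
1&K\eta(X^\mu)+c(X^\mu)+3&Q\text{ and all flags except }f_\mu\\
2&-K\eta(X)+c(X)&\text{none}\\
2&-K\eta(X^\mu)+c(X^\mu)+2&f_\mu
\end{array}
\]
Here $K=2W+1$, where $W=4\sum_kw_k+3$ bounds the terms that do not involve $\eta$. From each piece we subtract a penalty for every required good that its owner lacks. The penalty exceeds the difference between any two values of the listed expressions. A piece is \emph{active} if no required good is lacking. All pieces are monotone and affine.

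Let $(A,B)$ be EQX. Agent~1 has an active piece. Otherwise $B\neq\emptyset$, and agent~2 would remain richer after discarding any good. So either $A$ contains all flags, and we put $Y=X$; or $A$ lacks exactly one flag $f_\mu$ and contains $P$ or $Q$, and we put $Y=X^\mu$. In both cases each agent has an active piece expressed in $Y$, and \eqref{eq:eta} gives
\[
v_1(A)\leq K\eta(Y)+W,\qquad v_2(B)\leq-K\eta(Y)+W.
\]

\medskip\noindent\textbf{The set $Y$ is balanced.}
Otherwise let $k$ be the largest index with $|Y\cap E_k|\neq2$. If a flag $f_\mu$ is missing from $A$, then $u_k,r_k\notin L$ by the definition of an exchange. Suppose that $|Y\cap E_k|>2$. Then $A$ contains some $g\in\{u_k,r_k\}$, and $\eta(Y)\geq\frac57\,8^k$. No active piece requires $g$, so
\[
v_1(A-g)-v_2(B)\geq K\big(2\eta(Y)-8^k\big)-2W>0,
\]
a contradiction. If $|Y\cap E_k|<2$, the same argument applies with the agents exchanged. Thus $Y$ is balanced and $\eta(Y)=0$.

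\medskip\noindent\textbf{Agent 1 holds all flags.}
Suppose that $f_\mu\in B$. Each of the following cases contradicts EQX.
\begin{itemize}
\item If some $g\in Q$ lies in $B$, then $v_1(A)=c(Y)+1$ and $v_2(B-g)\geq c(Y)+2$.
\item If $Q\subsetneq X\cap L$, then $\eta(X)>0$, so $v_2(B)=c(Y)+2$. Any $g\in(X\cap L)\setminus Q$ has $v_1(A-g)\geq c(Y)+3$.
\item If $X\cap L=Q$, then $\eta(X)=0$ and $v_1(A)=c(Y)+3$, while $v_2(B-f_\mu)\geq c(X)\geq c(Y)+4$.
\end{itemize}
So $X=Y$ is balanced and $v_2(B)=c(X)$. If an exchange $\mu$ applied to $X$, then $v_1(A-f_\mu)\geq c(X)+1$, contradicting EQX. Hence $X$ defines a locally optimal cut.
\end{proof}

Finally, the padding argument of \citet{GHH25} extends all three hardness results to more agents.

\begin{corollary}
For every $n\geq2$, computing an EFX allocation for $n$ identical agents is \PLS-complete for sums of two OXS valuations, for graph coverage valuations, and for XOS valuations given by their clauses.
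\end{corollary}

\begin{proof}
Add $n-2$ goods, each contributing $v(M)+1$ additively. All three classes are closed under this operation. In any allocation, some bundle contains no new good and is worth at most $v(M)$. So in an EFX allocation every new good forms a bundle by itself, and the other two bundles form an EFX allocation of $M$.
\end{proof}

\end{document}
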